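\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Diffusivity of a chain of random walkers,\\ one walker at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boissard, Cohen, Espinasse and Norris proved that a chain of $K+1$ random
walkers on $\mathbb Z$, in which consecutive walkers must stay at distance one,
has diffusivity $\frac{2}{K+2}$. We give a short proof of their theorem. Both
the martingale behind the result and its variance are obtained by looking at
what happens when one walker is added to the chain.
\end{abstract}

\noindent\textit{AMS classification}: 05C81, 60F05, 60F17.

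\section{Presentation of the model}

Fix an integer $K\ge 0$. The admissible positions of a chain of $K+1$ walkers
form the set
\[
\mathcal S_K=\bigl\{z\in\mathbb Z^{K+1}\ :\ |z^{(i+1)}-z^{(i)}|=1
\text{ for } 1\le i\le K\bigr\}.
\]
At each unit of time every walker jumps by $\pm1$, and all the ways of doing so
that keep the chain in $\mathcal S_K$ are equally likely. This defines a Markov
chain $Z_n=(Z_n^{(1)},\dots,Z_n^{(K+1)})$, whose initial law is arbitrary. We
follow the first walker on the diffusive scale:
\[
\xi^{(n)}_t=\frac{Z^{(1)}_{\lfloor nt\rfloor}}{\sqrt n},\qquad t\ge0 .
\]

\begin{theorem}[Boissard, Cohen, Espinasse and Norris \cite{BCEN}]\label{t:var}
As $n\to\infty$, the process $(\xi_t^{(n)})_{t\ge0}$ converges in law, in the
Skorokhod space $D([0,\infty))$, to a Brownian motion with variance
\[
\sigma_K^2=\frac{2}{K+2}.
\]
\end{theorem}

We know of two earlier proofs, and refer to their arXiv versions. The original
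one \cite{BCEN} computes the Hodge decomposition of a vector field on the graph
of shapes, through coupled recursions for several counting functions. A shorter
one was sketched by Espinasse, Guillotin-Plantard and Nadeau
\cite[Section~4]{EGN}, who recognised the relevant martingale as an area under
the chain. They get the martingale property from a sign-reversing involution on
marked paths, with special rules at the two ends. For the variance, they use an
orthogonality relation coming from reversibility, a count of the marked paths
left uncancelled by the involution, and a bijection with Motzkin paths.

We take the area from \cite{EGN}, and the idea of adding a walker in front of
the chain from \cite{BCEN}. What we contribute is the way of putting them
together. If the moves are sorted according to the direction of the first
walker, the martingale property becomes an identity whose induction step takes
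two lines. The variance is then computed directly: each new walker adds $1$ to
the total weight of the area and $2$ to the mean square of its increment, so
that
\[
\sigma_K^2=\frac{4+2K}{(2+K)^2}.
\]
No Hodge decomposition, involution or orthogonality relation is needed. The
only results we quote are the ergodic theorem for finite Markov chains and the
invariance principle for martingales, both of which are also used in
\cite{EGN}.

\section{The walk on shapes}

For $x\in\mathbb Z^{K+1}$ put
$\delta(x)=(x^{(2)}-x^{(1)},\dots,x^{(K+1)}-x^{(K)})$. The \emph{shape} of the
chain at time $n$ is $Y_n=\delta(Z_n)$. It lies in $V_K=\{-1,1\}^K$, where
$V_0$ consists of the empty word.

\begin{definition}
The set of \emph{moves} of a shape $y\in V_K$ is
\[
\Gamma(y)=\bigl\{e\in\{-1,1\}^{K+1}\ :\ y+\delta(e)\in V_K\bigr\}.
\]
We write $d(y)=|\Gamma(y)|$ and $E_K=\{(y,e): y\in V_K,\ e\in\Gamma(y)\}$.
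\end{definition}

Thus, given $\mathcal F_n=\sigma(Z_0,\dots,Z_n)$, the increment $Z_{n+1}-Z_n$
is uniform on $\Gamma(Y_n)$.

\begin{proposition}\label{p:shape}
The process $(Y_n)$ is an irreducible Markov chain on $V_K$, with invariant law
$\mu(y)=d(y)/|E_K|$.
\end{proposition}

\begin{proof}
The shape jumps from $y$ to $y'$ with probability $m(y,y')/d(y)$, where
$m(y,y')$ counts the moves $e$ with $y+\delta(e)=y'$. Changing $e$ into $-e$
shows that $m$ is symmetric, so $\mu$ is invariant. Moving the first $i$
walkers by $y^{(i)}$ and the others by $-y^{(i)}$ changes the sign of $y^{(i)}$
and of no other coordinate, so the chain is irreducible.
\end{proof}

Let us now place a new walker in front of the chain. We write the new shape as
$cy$, with $c=\pm1$ and $y\in V_K$, and a candidate move as $se$, with $s=\pm1$
and $e\in\{-1,1\}^{K+1}$. The only new constraint is $|c+e^{(1)}-s|=1$. Hence
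\begin{equation}\label{e:rule}
se\in\Gamma(cy)\iff e\in\Gamma(y)\ \text{ and }\
\bigl(s=e^{(1)}\ \text{ or }\ s=c\bigr).
\end{equation}
In words, the new walker must copy its neighbour or step towards it.

\section{The area under the chain}

\subsection{Definition}

Following \cite{EGN}, consider the linear form on $\mathbb R^{K+1}$
\[
A_K(x)=x^{(1)}+\sum_{i=1}^K\frac{x^{(i)}+x^{(i+1)}}2+x^{(K+1)} .
\]
This is the area under the path $x$, prolonged by a horizontal step at each
end. Its coefficients are positive and sum to $K+2$. We have $A_0(x)=2x^{(1)}$
and $A_{K+1}(se)=A_K(e)+\frac12(3s-e^{(1)})$, so that for a move
\begin{equation}\label{e:area}
A_{K+1}(se)=A_K(e)+
\begin{cases}
s&\text{if } s=e^{(1)},\\
2s&\text{if } s=-e^{(1)}.
\end{cases}
\end{equation}

\subsection{The first two moments of an increment}

\begin{lemma}\label{l:mean}
For all $y\in V_K$ and $s=\pm1$,
\[
\sum_{e\in\Gamma(y),\ e^{(1)}=s}A_K(e)=s\,d(y).
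\]
In particular, $\sum_{e\in\Gamma(y)}A_K(e)=0$.
\end{lemma}

\begin{proof}
For $K=0$ there are two moves, with areas $2$ and $-2$. Assume the statement
for $y\in V_K$ and let $c=\pm1$. Among the moves of $y$, say that $p$ begin
with $c$ and $q$ begin with $-c$. By \eqref{e:rule}, all $p+q$ of them can be
preceded by $c$, and only the latter $q$ by $-c$. Thus $d(cy)=p+2q$, and
\eqref{e:area} and the induction hypothesis give
\begin{align*}
\sum_{e\in\Gamma(y)}A_{K+1}(ce)&=0+cp+2cq=c\,d(cy),\\
\sum_{e\in\Gamma(y),\ e^{(1)}=-c}A_{K+1}((-c)e)&=-c(p+q)-cq=-c\,d(cy).
\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{l:square}
The average of $A_K(e)^2$ over $(y,e)\in E_K$ is $4+2K$.
\end{lemma}

\begin{proof}
For $K=0$ the average is $4$. Let $(y,e)\in E_K$, and put $a=A_K(e)$ and
$u=e^{(1)}$. By \eqref{e:rule}, the pair $(y,e)$ has exactly three extensions
$(cy,se)\in E_{K+1}$, given by $(c,s)=(1,u)$, $(-1,u)$ and $(-u,-u)$. By
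\eqref{e:area}, the mean of their squared areas is
\[
\frac{(a+u)^2+(a+u)^2+(a-2u)^2}{3}=a^2+2 .
\]
These triples partition $E_{K+1}$, so the average increases by $2$ from $K$ to
$K+1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:var}}

We use the following two classical facts.
\begin{itemize}
\item \emph{Ergodic theorem} \cite[Theorem~1.10.2]{Norris}. If $(Y_n)$ is an
irreducible Markov chain on a finite set, with invariant law $\mu$ and any
initial law, then $\frac1n\sum_{k<n}v(Y_k)\to\sum_y\mu(y)v(y)$ almost surely,
for every real function $v$.
\item \emph{Invariance principle} (a special case of
\cite[Theorem~2.1]{Whitt}). Let $(M_n)$ be an $(\mathcal F_n)$-martingale with
$M_0=0$ and uniformly bounded increments. If
$\frac1n\sum_{k<n}\mathbb E[(M_{k+1}-M_k)^2\mid\mathcal F_k]$ tends almost
surely to a constant $\sigma^2>0$, then
$(M_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converges in law in $D([0,\infty))$
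to a Brownian motion with variance $\sigma^2$.
\end{itemize}

Set $M_n=A_K(Z_n-Z_0)/(K+2)$. Given $\mathcal F_n$, the increment $M_{n+1}-M_n$
is $A_K(e)/(K+2)$ with $e$ uniform on $\Gamma(Y_n)$. It is bounded by $1$, it
is centred by Lemma~\ref{l:mean}, and its conditional variance is $v(Y_n)$,
where
\[
v(y)=\frac1{(K+2)^2\,d(y)}\sum_{e\in\Gamma(y)}A_K(e)^2 .
\]
By Proposition~\ref{p:shape}, the ergodic theorem and Lemma~\ref{l:square},
almost surely
\[
\frac1n\sum_{k<n}v(Y_k)\longrightarrow
\frac1{(K+2)^2\,|E_K|}\sum_{(y,e)\in E_K}A_K(e)^2
=\frac{4+2K}{(K+2)^2}=\frac2{K+2}.
\]
So $(M_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converges in law to a Brownian
motion with variance $2/(K+2)$.

Finally, for $z\in\mathcal S_K$ the number $A_K(z)/(K+2)$ is a weighted mean of
the coordinates of $z$, and hence lies within distance $K$ of $z^{(1)}$.
Therefore
\[
\sup_{t\ge0}\Bigl|\xi^{(n)}_t-\frac{M_{\lfloor nt\rfloor}}{\sqrt n}\Bigr|
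\le\frac{|Z_0^{(1)}|+2K}{\sqrt n}\longrightarrow0
\]
almost surely, and $\xi^{(n)}$ has the same limit. \qed

\begin{remark}
Up to an additive constant, $(M_n)$ is the martingale found in \cite{BCEN}. The
two identities established in \cite[Section~4]{EGN} are the sum of
Lemma~\ref{l:mean} over $s$ and, for $s=1$, its sum over $y$. Since the
involution used there leaves the shape fixed, the lemma itself can also be
extracted from that argument. The gain in stating it for each shape and each
direction is that it then serves as its own induction hypothesis. The
three-to-one map $E_{K+1}\to E_K$ used in Lemma~\ref{l:square} is the one that
gives $|E_K|=2\cdot3^K$ in \cite{BCEN}; see also \cite[Lemma~2.1]{BC}.
\end{remark}

\section{Some further questions}

The argument relies on the chain having a free end. This suggests two
questions.
\begin{itemize}
\item The main result of \cite{EGN} concerns the walk in which
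$Z_n^{(K+1)}-Z_n^{(1)}$ is held fixed. Is there a similarly short induction for
that model?
\item Walkers can be indexed by any finite connected bipartite graph, see
\cite{Lammers}. A tree can still be grown one leaf at a time, but
Lemma~\ref{l:mean} keeps track of a single point of attachment. For which trees
is some nonzero linear form in the positions a martingale?
\end{itemize}

\end{document}
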